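\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Obs}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Mm}{\mathcal M}
\DeclareMathOperator{\curl}{curl}

\title{From Smooth Transport Noise to Enhanced Dissipation for the Navier--Stokes Equations with No-Slip Walls}
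\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous incompressible fluid between no-slip walls, in two or three dimensions, driven by the transport noise of the location uncertainty framework. The noise conserves energy, is smooth in space, does not depend on the viscosity $\nu$, and may be arbitrarily weak. We prove that, under an observability condition, every Leray solution of the full nonlinear equation loses its energy in a time $o(1/\nu)$. The condition holds for every non-degenerate noise, and for a single Brownian rotation in a solid of revolution. The time is $O(\nu^{-1+\delta})$ when the covariance has a polynomial lower bound. Enhanced dissipation also holds, with a logarithmic gain, for Ornstein--Uhlenbeck advection with a fixed correlation time. For stationary solutions with an additive force, we show that either weak anomalous dissipation holds or the dissipation in Kato's layer does not vanish, so that a positive energy flux reaches arbitrarily small scales. The proofs use no mixing estimate. They rest on the fact that the pressure generated by the noise is incompatible with the no-slip condition.
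\end{abstract}

\section{Introduction}

In this work, we study how fast a randomly advected fluid dissipates its energy when the viscosity is small. Transport noise is used to represent the unresolved scales of a turbulent flow, in particular in the modeling under location uncertainty (LU) of M\'emin~\cite{Memin}. Debussche, Hug and M\'emin~\cite{DHM} have recently derived this model, in a bounded domain, from advection by a field with a short correlation time. The main physical effect expected from unresolved scales is that they speed up the dissipation of the resolved ones. However, the noise conserves energy exactly, and the energy inequality only gives the time scale $1/\nu$ of a fluid without noise.

It is therefore natural to fix the noise, as one does in applications, and to ask whether the dissipation is faster than this as $\nu\to0$. For a passive scalar, this question is well understood. For the Navier--Stokes equations, the nonlinear term is much stronger than a smooth noise at small scales, and no known estimate prevents it from undoing the mixing. In dimension three, the solutions are moreover not known to be regular or unique. The aim of this article is to answer the question in the presence of walls.

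Let $S\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain, and let $\sigma_k$ be smooth divergence-free fields tangent to $\partial S$. The equation is
\begin{equation}\label{eq:intro}
 \dd u+[\nu Au+B(u,u)]\dd t+\sum_kB(\sigma_k,u)\circ\dd W^k=\sum_jg_j\dd\beta^j,
\end{equation}
where $A$ is the Stokes operator with the no-slip condition, $B(u,v)=P((u\cdot\nabla)v)$, $P$ is the Leray projector, and $W^k,\beta^j$ are independent Brownian motions. For $g=0$, this is the energy-conserving variant of the LU equation described in~\cite[Remarks~2.2 and~2.3]{DHM}. We also consider its counterpart with a finite correlation time,
\begin{equation}\label{eq:OU}
 \partial_tu+\nu Au+B(u+m,u)=0,\qquad \dd m=-\gamma m\dd t+\sum_k\sigma_k\dd W^k .
\end{equation}

Here is an informal version of our results. The assumptions are in Section~\ref{sec:noise} and the exact statements in Section~\ref{sec:main}.

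\begin{theorem*}
Fix a smooth noise with injective covariance, of any intensity. For $g=0$, all Leray solutions of \eqref{eq:intro} with data in a ball of $L^2$ satisfy
\[
 \E|u(t)|^2\le2|u_0|^2e^{-\Lambda(\nu)\nu t},\qquad \Lambda(\nu)\to\infty\quad\text{as }\nu\to0 .
\]
The same is true for \eqref{eq:OU} if the noise vanishes on $\partial S$. If the covariance is bounded below by a power of $A^{-1}$, then $\Lambda(\nu)$ is a power of $1/\nu$ for \eqref{eq:intro} and a power of $\log(1/\nu)$ for \eqref{eq:OU}. In a three-dimensional solid of revolution, the decay holds for \eqref{eq:intro} with only one field $\sigma$, a rigid rotation.

For $g\ne0$ and stationary solutions, if the dissipation within distance $\nu$ of the wall tends to zero, then $\nu\E|u|^2\to0$. In all cases, along subsequences, the energy flux to arbitrarily small scales has a positive limit.
\end{theorem*}

The mechanism comes from the boundary. The field $B(\sigma_k,u)$ contains a pressure gradient, and does not vanish on $\partial S$ even when $\sigma_k$ and $u$ do. This is the main technical obstacle in~\cite{DHM}, and it is shown in~\cite{NonEx} to rule out strong solutions. We use it as the source of the dissipation. Because of this pressure, the fluid close to the wall receives a velocity with the roughness of a Brownian motion, while the no-slip condition forces it to stay almost at rest. Viscosity and the nonlinear term can cancel this motion only at the price of large gradients. Therefore, if the enstrophy remains comparable to the energy, the pressure of the noise must vanish at the wall. This is a linear condition on $u$, and we show that it forces $u=0$.

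Our basic tool is a family of test functions equal to the gradient of a harmonic polynomial away from the wall, with a boundary corrector in the spirit of Kato~\cite{Kato}. In the interior, such test functions give the isotropy identities of Dobrokhotov and Shafarevich~\cite{DS} for localized flows. We apply It\^o's formula to a convex function of the corresponding observable, as in the local time estimates of Kuksin and Shirikyan~\cite[Chapter~5]{KS}, and we iterate as in Norris' lemma~\cite{Norris}. The main difficulty is the nonlinear term, which is large in the boundary layer and has no sign. We do not try to show that it is negligible. By Hardy's inequality it is bounded by the local enstrophy, which is the very quantity we want to bound from below. For this reason the proof only uses the weak formulation and the energy inequality.

For passive scalars, enhanced dissipation by a fixed flow was characterized by Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ}, and by Coti Zelati, Hairer and Villringer~\cite{CHV} for transport noise. Logarithmic dissipation times were obtained in~\cite{BBPS,GY}. These results concern linear equations. For the Navier--Stokes equations on the two-dimensional torus, Luo~\cite{Luo} obtains any prescribed decay rate by choosing a strong noise on high modes, following the scaling limits of Flandoli and Luo~\cite{FL}; see~\cite{Agresti1,Agresti2} for anomalous dissipation and for the prevention of blow-up by noises of this type. Hofmanov\'a, Pappalettera, Zhu and Zhu~\cite{HPZZ} prove total dissipation of Leray solutions with a specially built noise, which becomes singular at the final time. To our knowledge, the present results are the first for the nonlinear three-dimensional equation with a fixed smooth noise, and the first with no-slip walls.

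The condition $\nu\E|u|^2\to0$ for stationary solutions is called weak anomalous dissipation. For additive noise it implies Kolmogorov's $4/5$ law, see Bedrossian, Coti Zelati, Punshon-Smith and Weber~\cite{BCPW} and, for bounded domains, Papathanasiou~\cite{Papa}. It is an assumption in these works. For a fixed noise we do not prove it either: the energy $1/\nu$ is exactly critical for our argument. What we prove without any hypothesis on the solutions is that it can fail only through anomalous dissipation in Kato's layer. We also prove that it holds up to any prescribed error when the transport noise is strong enough.

The model is set up in Section~\ref{sec:model}. The assumptions on the noise are discussed in Section~\ref{sec:noise}, and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:correctors} introduces the boundary correctors, and Section~\ref{sec:wall} contains the key inequality. We deduce the enhanced dissipation in Section~\ref{sec:decay} and the results on stationary solutions in Section~\ref{sec:stat}. Finite correlation times are treated in Section~\ref{sec:OU}, and the single Brownian rotation in Section~\ref{sec:rotation}.

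The letters $C$ and $c$ stand for positive constants. They never depend on $\nu$, on the thickness of a boundary layer, or on the solution. We always take $\nu\in(0,1]$.

\section{Model and functional setting}\label{sec:model}

\subsection{Divergence-free spaces and the Stokes operator}
Let $H$ and $V$ be the closures in $L^2$ and in $H^1_0$ of the space $\mathcal V$ of smooth divergence-free fields with compact support in $S$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm of $L^2(S)$, and $\|u\|=|\nabla u|$. The operator $A=-P\Delta$ has eigenvectors $e_k$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and $\Pi_N$ is the projection onto $\mathrm{span}(e_1,\dots,e_N)$.

Let $\varrho(x)=\mathrm{dist}(x,\partial S)$, and fix $h_0\in(0,1/4)$ such that $\varrho$ is smooth on $\{\varrho\le2h_0\}$. For $h>0$ we set
\[
 S_h=\{x\in S:\varrho(x)<h\},\qquad \|u\|_h=|\nabla u|_{L^2(S_h)} .
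\]
We fix a smooth function $\eta:\R\to[0,1]$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. In dimension two, the curl of a vector field is a scalar, the curl of a scalar $\Psi$ is $\nabla^\perp\Psi$, and $\nabla\varrho\times\Psi$ means $\Psi\nabla^\perp\varrho$. The following facts are classical, see~\cite{Temam,GR,FM}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $w\in V$, or if $w\in H$ is smooth, then $(w\cdot\nabla y,z)=-(w\cdot\nabla z,y)$ for $y,z\in H^1$.
\item\label{C2} For $u\in V$, $f\in H^1$ and $h\le h_0$,
\[
 |u/\varrho|\le C\|u\|,\qquad |u|_{L^2(S_h)}\le Ch\|u\|_h,\qquad |f|_{L^2(S_h)}\le C\sqrt h\,\|f\|_{H^1}.
\]
\item\label{C3} $P$ is bounded on $H^s$ for all $s\ge0$. Moreover $\|A^{-1}f\|_{H^2}\le C|f|$ for $f\in H$, and $|A^{1/8}f|\le C\|f\|_{H^1}$ for $f\in H\cap H^1$.
\item\label{C4} A divergence-free field $\psi\in C^\infty(\overline S)$ with zero flux through each component of $\partial S$ can be written $\psi=\curl\Psi$ with $\Psi\in C^\infty(\overline S)$.
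\item\label{C5} If $\sigma\in H$ is smooth and $u\in V$, then $\sigma\cdot\nabla u-u\cdot\nabla\sigma\in H$. Indeed, this field is in $\mathcal V$ when $u\in\mathcal V$.
\end{enumerate}

\subsection{Leray solutions and stationary solutions}
We write $B_ku=P(\sigma_k\cdot\nabla u)$, and we assume that $I:=\frac12\sum_j|g_j|^2$ is finite, with $g_j\in H$.

\begin{definition}\label{def:mart}
A martingale solution of \eqref{eq:intro} is a progressively measurable process $u$, on a stochastic basis $(\Omega,(\F_t),\Pp)$ carrying the Brownian motions, which is weakly continuous in $H$, belongs to $L^2(\Omega\times(0,T);V)$ for all $T$, and satisfies, for every $\phi\in V\cap C^\infty(\overline S)$,
\begin{multline}\label{eq:weak}
 \dd(u,\phi)=\Bigl[-\nu(\nabla u,\nabla\phi)+(u\cdot\nabla\phi,u)-\frac12\sum_k(B_ku,B_k\phi)\Bigr]\dd t\\
 +\sum_k(u,\sigma_k\cdot\nabla\phi)\dd W^k+\sum_j(g_j,\phi)\dd\beta^j .
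\end{multline}
When $g=0$, it is a \emph{Leray solution} with datum $u_0\in H$ if $u(0)=u_0$ and, almost surely,
\begin{equation}\label{eq:energy}
 |u(t)|^2+2\nu\int_s^t\|u\|^2\le|u(s)|^2\qquad\text{for $s=0$ and a.e.\ $s>0$, and all }t\ge s .
\end{equation}
A Leray solution of \eqref{eq:OU} is defined in the same way: $u$ and the stationary process $m$ are adapted to a filtration for which the $W^k$ are Brownian motions, the equation holds against all $\phi\in V$, and \eqref{eq:energy} holds.
\end{definition}

\begin{definition}\label{def:stat}
A \emph{stationary solution} of \eqref{eq:intro} is a martingale solution whose law is invariant under time shifts and such that
\begin{equation}\label{eq:statbounds}
 \nu\E\|u(t)\|^2\le I,\qquad \E|u(t)|^4\le3\bigl(I/(\nu\lambda_1)\bigr)^2 .
\end{equation}
\end{definition}

Both kinds of solutions are obtained as limits of Galerkin approximations, as in~\cite{FG,DHM}. The transport noise cancels in the energy balance of these approximations, which gives \eqref{eq:energy} and \eqref{eq:statbounds}. Our results apply to every solution in the above sense, however it is constructed.

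For a Leray solution, we set $\En(0)=|u_0|^2$ and $\En(t)=\lim_{s\downarrow0}s^{-1}\int_{t-s}^t|u|^2$ for $t>0$. By \eqref{eq:energy}, this limit exists and defines an adapted process. It satisfies $|u(t)|^2\le\En(t)$ for all $t$, with equality for almost every $t$, and
\begin{equation}\label{eq:En}
 \En(t)+2\nu\int_s^t\|u\|^2\le\En(s)\qquad\text{for all }0\le s\le t .
\end{equation}

\section{The noise and its observability from the wall}\label{sec:noise}

\subsection{Assumptions}
Let $Qf=\sum_k(f,\sigma_k)\sigma_k$ be the covariance of the noise, an operator on $H$. We define families of smooth fields by
\begin{gather*}
 \Obs_0=\{\nabla\mathsf h:\ \mathsf h\text{ a harmonic polynomial}\},\\
 \Obs_{n+1}=\{P(\sigma_k\cdot\nabla\psi):\ \psi\in\Obs_n,\ k\ge1\},\qquad \Obs=\bigcup_{n\ge0}\Obs_n .
\end{gather*}
The elements of $\Obs_0$ are orthogonal to $H$, and those of $\Obs_n$, $n\ge1$, belong to $H$. Claim \ref{C4} applies to all of them.

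\begin{assumption}\label{ass}
Condition (a) is always in force. The other ones are used only where they are mentioned.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Regularity.)} $\sigma_k\in H\cap C^\infty(\overline S)$ and $\sum_k\|\sigma_k\|_{C^2}^2<\infty$.
\item \emph{(Observability.)} If $u\in V$ is orthogonal to $\Obs$, then $u=0$.
\item \emph{(Non-degeneracy.)} $Q$ is injective.
\item \emph{(Polynomial non-degeneracy.)} $(Qf,f)\ge c|A^{-r/2}f|^2$ on $H$, for some $r,c>0$.
\end{enumerate}
\end{assumption}

Clearly (d) implies (c), and Lemma~\ref{lem:obs} below shows that (c) implies (b). None of these conditions is affected if all the $\sigma_k$ are multiplied by a small constant.

\begin{example}[Stokes modes]
Let $\sigma_k=\alpha_ke_k$, with $\alpha_k\ne0$ and $\sum_k\alpha_k^2\lambda_k^4<\infty$. These fields vanish on $\partial S$, as in~\cite{DHM}, and (a) and (c) hold. The $\alpha_k$ may decay arbitrarily fast. If $\alpha_k^2=\lambda_k^{-r}$ with $r\ge6$, then (d) holds.
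\end{example}

\begin{example}[One Brownian motion]\label{ex:rot}
Let $S\subset\R^3$ be invariant under the rotations around an axis $\R e$, $|e|=1$, and assume that $\R^3\setminus\overline S$ is connected. Take only one field, $\sigma(x)=\kappa\,e\times x$ with $\kappa\ne0$. Then (b) holds. This is proved in Section~\ref{sec:rotation}.
\end{example}

\begin{example}[An unobservable noise]\label{ex:disk}
In the two-dimensional disk, let $\sigma(x)=x^\perp$. For a circular flow $u$, the field $\sigma\cdot\nabla u$ is a gradient. Hence the circular solutions of the Stokes equation solve \eqref{eq:intro} with $g=0$, and some of them decay exactly at a rate proportional to $\nu$. Thus Theorem~\ref{thm:main} is false without (b).
\end{example}

\subsection{Quadratic harmonic polynomials}
Let $\Mm$ be a basis of the symmetric traceless $d\times d$ matrices. For $M\in\Mm$, the field $Mx$ belongs to $\Obs_0$, and $\sigma_k\cdot\nabla(Mx)=M\sigma_k$. We set
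\[
 q_M(u)=\sum_k(u,M\sigma_k)^2=(QP(Mu),P(Mu)),\qquad q(u)=\max_{M\in\Mm}q_M(u).
\]
These functions are continuous on $H$. For $\Gamma>0$, the set
\[
 \K_\Gamma=\{v\in V:\ \tfrac12\le|v|^2\le1,\ \|v\|^2\le8\Gamma\}
\]
is compact in $H$.

\begin{lemma}\label{lem:obs}
For every $u\in V$,
\begin{equation}\label{eq:obs}
 |u|^2\le C\|u\|\sum_{M\in\Mm}|P(Mu)| .
\end{equation}
Consequently, under (c), $q(u)>0$ for $u\in V\setminus\{0\}$. Under (d), $q\ge c\,\Gamma^{-(8r+1)}$ on $\K_\Gamma$.
\end{lemma}

\begin{proof}
\emph{An algebraic fact.} Let $U=\Sigma+J$ be a traceless matrix, with $\Sigma$ symmetric and $J$ antisymmetric. Suppose that $UM$ is symmetric for all symmetric traceless $M$, that is
\[
 \Sigma M-M\Sigma+JM+MJ=0 .
\]
We claim that $\Sigma=0$. If $d=2$, then $JM+MJ=0$ for all such $M$. If $d=3$, we take $M=\mathrm{diag}(m_1,m_2,m_3)$ in an eigenbasis of $\Sigma$ and get $J_{ij}(m_i+m_j)=0$, so that $J=0$. In both cases $\Sigma$ commutes with all symmetric matrices. Being traceless, it vanishes.

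For $U_{jl}=\partial_ju_l$, the antisymmetric part of $UM$ is given by $\curl(Mu)$. Hence, for divergence-free $u$, the entries of $Du=\nabla u+\nabla u^T$ are linear combinations, with constant coefficients, of the components of the $\curl(Mu)$, $M\in\Mm$.

\emph{Proof of \eqref{eq:obs}.} Let $z=A^{-1}u$. Then
\[
 |u|^2=(\nabla u,\nabla z)=\tfrac12(Du,Dz)=\sum_{M\in\Mm}(\curl(Mu),\zeta_M),
\]
where the $\zeta_M$ are linear in $\nabla z$, so that $\|\zeta_M\|_{H^1}\le C|u|$ by \ref{C3}. Let $\chi=\eta(\varrho/h)$ with $h\le h_0$. Since $\curl(\chi\zeta_M)\in H$, \ref{C2} gives
\begin{gather*}
 |(\curl(Mu),\chi\zeta_M)|=|(P(Mu),\curl(\chi\zeta_M))|\le Ch^{-1/2}|P(Mu)|\,|u|,\\
 |(\curl(Mu),(1-\chi)\zeta_M)|\le Ch^{1/2}\|u\|\,|u| .
\end{gather*}
Thus $|u|\le C(h^{-1/2}p+h^{1/2}\|u\|)$, where $p=\sum_M|P(Mu)|\le C\|u\|$. If $p=0$, we let $h\to0$. Otherwise we take $h=cp/\|u\|$.

\emph{Consequences.} The claim under (c) is immediate. Under (d), let $v\in\K_\Gamma$, $f=P(Mv)$ and $\theta=1/(4r+1)$. By interpolation and \ref{C3},
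\[
 |f|\le|A^{-r/2}f|^\theta|A^{1/8}f|^{1-\theta}\le Cq(v)^{\theta/2}\Gamma^{(1-\theta)/2}.
\]
With \eqref{eq:obs}, this gives $1\le Cq(v)^{\theta/2}\Gamma^{1-\theta/2}$, and $2/\theta-1=8r+1$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the unforced equation.

\begin{theorem}[Enhanced dissipation]\label{thm:main}
Let $d\in\{2,3\}$ and $g=0$.
\begin{enumerate}[label=(\roman*)]
\item Assume (b). For all $R,\Lambda\ge1$ there exists $\nu_0>0$ such that, for $\nu\le\nu_0$, every Leray solution of \eqref{eq:intro} with $|u_0|\le R$ satisfies
\begin{equation}\label{eq:decay}
 \E|u(t)|^2\le2|u_0|^2e^{-\Lambda\nu t},\qquad t\ge0 .
\end{equation}
\item Assume (d). There exists $c>0$ such that, whenever $R\ge1$, $\nu R^2\le1$ and $|u_0|\le R$, every Leray solution satisfies \eqref{eq:decay} with
\[
 \Lambda=c\,(\nu R^2)^{-\delta},\qquad\delta=\frac1{64r+12}.
\]
\item Assume (c), and let $u_0\in V\setminus\{0\}$. There exists $c>0$, depending on $u_0$, such that for small $\nu$ every Leray solution with datum $u_0$ satisfies
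\[
 \nu\,\E\int_0^1\|u\|^2\dd t\ge c\,\nu^{3/4}.
\]
\end{enumerate}
\end{theorem}

Part (ii) gives an enhancement for all energies $o(1/\nu)$. The next result shows that the noise need not be white in time.

\begin{theorem}[Finite correlation time]\label{thm:OU}
Fix $\gamma>0$, and assume (c) and $\sigma_k\in V$ for all $k$. For all $R,\Lambda\ge1$ there exists $\nu_0>0$ such that, for $\nu\le\nu_0$, every Leray solution of \eqref{eq:OU} with $|u_0|\le R$ satisfies \eqref{eq:decay}. Under (d), for small $\nu$, one can take
\[
 \Lambda=c\,\bigl(\log(1/\nu)\bigr)^{1/(16r+6)},
\]
with $c$ depending on $R$.
\end{theorem}

Now let $0<I<\infty$, and for each $\nu$ let $u^\nu$ be any stationary solution of \eqref{eq:intro}. We introduce the rescaled energy, the dissipation in Kato's layer, and the flux out of the first $N$ modes:
\begin{gather*}
 \mathsf e_\nu=\nu\E|u^\nu|^2,\qquad
 \mathsf k_\nu=\nu\E\int_{S_\nu}|\nabla u^\nu|^2\dd x,\\
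 \Phi_\nu(N)=\frac12\sum_j|\Pi_Ng_j|^2-\nu\E\|\Pi_Nu^\nu\|^2 .
\end{gather*}
By It\^o's formula for $|\Pi_Nu^\nu|^2$, $\Phi_\nu(N)$ is the mean rate at which the nonlinear term and the transport noise together remove energy from these modes. For the Stokes equation with additive noise only, $\Phi_\nu=0$ and $\mathsf e_\nu$ is a positive constant.

\begin{theorem}[Stationary solutions]\label{thm:stat}
Assume (c), and let $\nu_n\to0$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathsf k_{\nu_n}\to0$, then $\mathsf e_{\nu_n}\to0$.
\item Along a subsequence, $\Phi_{\nu_n}(N)$ converges for every $N$, and
\[
 \lim_{N\to\infty}\lim_{n\to\infty}\Phi_{\nu_n}(N)>0 .
\]
\item For every $\theta>0$ there exists $\kappa_0$ such that, if the $\sigma_k$ are replaced by $\kappa\sigma_k$ with a fixed $\kappa\ge\kappa_0$, then $\limsup_n\mathsf e_{\nu_n}\le\theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
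We do not claim that the exponents are optimal, nor that the decay rate is bounded below uniformly in $\nu$. The flux in Theorem~\ref{thm:stat}(ii) may be absorbed at the wall rather than in the interior, so this result does not give a $4/5$ law. The method says nothing on the torus.
\end{remark}

\section{Boundary correctors}\label{sec:correctors}

\subsection{Formal argument}
Let $\psi\in\Obs_0$. We have $(u,\psi)=0$ for all $u\in H$, but $\psi$ is not an admissible test function in \eqref{eq:weak}. We modify it in the layer $S_h$ to get a field $\psi_h\in V$. The observable $X=(u,\psi_h)$ only depends on $u$ in $S_h$, and it is at most of order $\sqrt h\,\|u\|$. However, its martingale part is close to $\sum_k(u,\sigma_k\cdot\nabla\psi)\dd W^k$, which is in general of order one.

A semimartingale with a quadratic variation of order one can stay in an interval of length $a$ only if its drift is of order $1/a$. The drift of $X$ is at most of order $\|u\|^2+\nu h^{-3/2}\|u\|$. Hence either $\sqrt h\,\|u\|\gtrsim a$, or this drift is $\gtrsim1/a$. For $a=\nu^{1/4}$ and $h=\nu^{3/4}$, both cases give $\|u\|^2\gtrsim\nu^{-1/4}$. Note that $h$ is the Kolmogorov length, and is much smaller than the thickness $\sqrt\nu$ of a linear boundary layer.

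\subsection{Definition and properties}
Let $\psi\in\Obs$, and write $\psi=\curl\Psi$ as in \ref{C4}. For $h\le h_0$, we set
\[
 \psi_h=\curl\bigl(\eta(\varrho/h)\Psi\bigr)\in V\cap C^\infty(\overline S).
\]
The difference $r_h=\psi_h-\psi$ vanishes outside $S_h$, and
\begin{equation}\label{eq:rh}
 r_h=(\eta(\varrho/h)-1)\psi+h^{-1}\eta'(\varrho/h)\,\nabla\varrho\times\Psi .
\end{equation}

\begin{lemma}\label{lem:corr}
There exists $C$, depending only on $S$ and $\psi$, such that for $u\in V$, $h\le h_0$ and $\sigma\in H\cap C^\infty(\overline S)$:
\begin{enumerate}[label=(\roman*)]
\item $|(u,r_h)|\le C\sqrt h\,\|u\|_h$ and $|(u,\sigma\cdot\nabla r_h)|\le C\|\sigma\|_{C^2}\sqrt h\,\|u\|_h$;
\item $|(\nabla u,\nabla\psi_h)|\le C\|u\|+Ch^{-3/2}\|u\|_h$;
\item $|(u\cdot\nabla\psi_h,u)|\le C|u|^2+C\|u\|_h^2$;
\item $|(P(\sigma\cdot\nabla u),P(\sigma\cdot\nabla\psi_h))|\le C\|\sigma\|_{C^2}^2\|u\|$.
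\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rh}, we have pointwise $|r_h|\le C/h$ and $|\nabla r_h|\le C/h^2$. Since $\sigma$ is tangent to $\partial S$, we can write $\sigma\cdot\nabla\varrho=\varrho\,b$ on $S_{h_0}$, with $\|b\|_{C^1}\le C\|\sigma\|_{C^2}$. For a smooth function $F$,
\[
 \sigma\cdot\nabla[F(\varrho/h)]=b\,(\varrho/h)F'(\varrho/h),
\]
so derivatives along $\sigma$ cost no power of $h$. Therefore, pointwise,
\[
 |\sigma\cdot\nabla r_h|\le C\|\sigma\|_{C^2}/h,\qquad|(\sigma\cdot\nabla)^2r_h|\le C\|\sigma\|_{C^2}^2/h .
\]
As $S_h$ has measure at most $Ch$, (i)--(iii) follow from $|u|_{L^2(S_h)}\le Ch\|u\|_h$.

For (iv), let $\nabla p=\sigma\cdot\nabla u-P(\sigma\cdot\nabla u)$. By \ref{C5}, $\nabla p=u\cdot\nabla\sigma-P(u\cdot\nabla\sigma)$, so that $\|\nabla p\|_{H^1}\le C\|\sigma\|_{C^2}\|u\|$ by \ref{C3}. Using \ref{C1}, the scalar product in (iv) is equal to
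\[
 (P(\sigma\cdot\nabla u),\sigma\cdot\nabla\psi)-(u,(\sigma\cdot\nabla)^2r_h)-(\nabla p,\sigma\cdot\nabla r_h).
\]
The first term is bounded by $C\|\sigma\|^2_{C^2}\|u\|$, and the second by $C\|\sigma\|_{C^2}^2\sqrt h\,\|u\|_h$. For the third, \ref{C2} gives the bound $C\sqrt h\,\|\nabla p\|_{H^1}\|\sigma\|_{C^2}h^{-1/2}$.
\end{proof}

\section{The wall inequality}\label{sec:wall}

We now make the formal argument rigorous. Let $u$ be a martingale solution on $[0,T]$, and let $\mu$ be the measure $\dd t\otimes\Pp$ on $[T/4,3T/4]\times\Omega$. We set
\[
 E=\E\int_0^T|u|^2\dd t,\qquad G^2=\E\int_0^T\|u\|^2\dd t,\qquad G_h^2=\E\int_0^T\|u\|_h^2\dd t,
\]
and $q_\psi(u)=\sum_k(u,\sigma_k\cdot\nabla\psi)^2$. For $\psi=Mx$, this is $q_M(u)$.

\begin{proposition}\label{prop:wall}
Let $\psi\in\Obs$ and $\mathsf s=1+\sum_k\|\sigma_k\|_{C^2}^2$. There exists $C$, depending only on $S$, $\psi$ and $T$, such that for all $a,y>0$ and $h\le h_0$,
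\begin{multline}\label{eq:wall}
 \mu\bigl\{q_\psi(u)\ge y,\ |(u,\psi)|\le a\bigr\}\\
 \le C\Bigl[\frac{hG_h^2}{a^2}+\frac ay\Bigl(E+\mathsf sG+G_h^2+\nu h^{-3/2}G_h\Bigr)+\frac{\mathsf s\,hG_h^2}y\Bigr].
\end{multline}
If $\psi\in\Obs_0$, the condition $|(u,\psi)|\le a$ holds automatically.
\end{proposition}

\begin{proof}
Let $X=(u,\psi_h)$. By \eqref{eq:weak}, $X$ is a continuous semimartingale. Let $b$ be its drift and $\mathsf v$ the time derivative of its quadratic variation. Lemma~\ref{lem:corr} gives
\begin{gather}
 |X|+|b|\le C\bigl(|u|^2+\mathsf s\|u\|+\|u\|_h^2+\nu h^{-3/2}\|u\|_h\bigr),\label{eq:b}\\
 \mathsf v\ge\sum_k(u,\sigma_k\cdot\nabla\psi_h)^2\ge\tfrac12q_\psi(u)-C\mathsf s\,h\|u\|_h^2 .\label{eq:v}
\end{gather}
The additive noise can only increase $\mathsf v$, because it is independent of the $W^k$.

Let $f(x)=a\sqrt{a^2+x^2}-a^2$. This function is convex, $0\le f(x)\le a|x|$, $|f'|\le a$, and $f''\ge5^{-3/2}$ on $[-2a,2a]$. Let $\zeta\in C^1_c((0,T);[0,1])$ be equal to $1$ on $[T/4,3T/4]$. We apply It\^o's formula to $\zeta(t)f(X_t)$. The stochastic integral is a martingale, since $f'$ is bounded and $E<\infty$. Thus
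\[
 \frac12\E\int_0^T\zeta f''(X)\mathsf v\dd t=-\E\int_0^T\bigl[\zeta'f(X)+\zeta f'(X)b\bigr]\dd t\le Ca\,\E\int_0^T(|X|+|b|)\dd t .
\]
With \eqref{eq:b} and \eqref{eq:v}, we obtain
\[
 \int_{\{|X|\le2a\}}q_\psi(u)\dd\mu\le Ca\bigl(E+\mathsf sG+G_h^2+\nu h^{-3/2}G_h\bigr)+C\mathsf s\,hG_h^2 .
\]
Markov's inequality then bounds $\mu\{q_\psi(u)\ge y,\ |X|\le2a\}$ by the last two terms of \eqref{eq:wall}. Finally, if $|(u,\psi)|\le a$ and $|X|>2a$, then $|(u,r_h)|>a$. By Lemma~\ref{lem:corr}(i), this happens on a set of measure at most $ChG_h^2/a^2$.
\end{proof}

\section{Enhanced dissipation and proof of Theorem~\ref{thm:main}}\label{sec:decay}

\subsection{Reduction to one unit of time}\label{sec:windows}
This subsection applies to both \eqref{eq:intro} and \eqref{eq:OU}. Let $u$ be a Leray solution with $|u_0|\le R$. Take an integer $n\ge0$, a number $U\in(0,R]$, and an event of $\F_n$ of positive probability on which $\frac34U^2<\En(n)\le U^2$. We condition on this event and shift time by $n$. The result is a solution on $[0,1]$ which satisfies \eqref{eq:En}, and we call it a \emph{window}. For a window, $\Pp$ and $\E$ refer to the conditioned probability, $\mu$ is defined with $T=1$, and we set
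\[
 v=u/U,\qquad\Gamma=\E\int_0^1\|v\|^2\dd t .
\]
We say that the window is \emph{slow} if $\E[\En(0)-\En(1)]<U^2/8$.

\begin{lemma}\label{lem:window}
\begin{enumerate}[label=(\roman*)]
\item For a slow window, $\Gamma\ge\lambda_1/4$, and the set $\G=\{v\in\K_\Gamma\}$ satisfies $\mu(\G)\ge1/8$.
\item Let $2\nu\Lambda\le1/8$ and $\Omega'\in\F_n$. If every slow window whose event is contained in $\Omega'$ has $\Gamma\ge\Lambda$, then
\[
 \E[\En(n+1)\,|\,\F_n]\le(1-2\nu\Lambda\mathbf 1_{\Omega'})\En(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Markov's inequality, $\En(0)-\En(1)\le U^2/4$ with probability at least $1/2$. On this event, $\frac12\le|v(t)|^2\le1$ for almost every $t\in[0,1]$. This gives $\Gamma\ge\lambda_1/4$, and a set of $\mu$-measure at least $1/4$. We remove from it the set $\{\|v\|^2>8\Gamma\}$, whose measure is at most $1/8$.

(ii) Consider a window whose event is contained in $\Omega'$. Its expected loss of energy is at least $U^2/8$ if it is not slow, and at least $2\nu\Gamma U^2$ by \eqref{eq:En} if it is slow. In both cases it is at least $2\nu\Lambda U^2\ge2\nu\Lambda\,\E\En(0)$. The values $U^2=(3/4)^jR^2$, $j\ge0$, cover the event $\{\En(n)>0\}$, and the conditioning event is arbitrary within each slice. Outside $\Omega'$, we only use that $\En$ is non-increasing.
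\end{proof}

If all slow windows have $\Gamma\ge\Lambda$ and $2\nu\Lambda\le1/8$, we deduce that
\[
 \E|u(t)|^2\le(1-2\nu\Lambda)^{\lfloor t\rfloor}|u_0|^2,
\]
which implies \eqref{eq:decay}. It thus suffices to bound $\Gamma$ from below for slow windows.

Let us apply Proposition~\ref{prop:wall} to a window of \eqref{eq:intro}, with $a=\alpha U$ and $y=wU^2$. We have $E\le U^2$, $G_h^2\le G^2=\Gamma U^2$ and $U\le R$. For a slow window, $R\ge1$ and $\Gamma\ge\lambda_1/4$ give
\begin{equation}\label{eq:scaled}
 \mu\bigl\{q_\psi(v)\ge w,\ |(v,\psi)|\le\alpha\bigr\}
 \le C\Bigl[\frac{h\Gamma}{\alpha^2}+\frac\alpha w\bigl(R\Gamma+\nu h^{-3/2}\sqrt\Gamma\bigr)+\frac{h\Gamma}w\Bigr],
\end{equation}
where $C$ depends only on $S$, $\psi$ and the noise.

\subsection{Proof of part (i)}
If the statement is false, there are $\nu_n\to0$ and slow windows $v_n$ with $\Gamma_n\le\Lambda$. Let $\mu_n$ be the corresponding measures. We claim that, for every $\psi\in\Obs$,
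\begin{equation}\label{eq:tozero}
 \mu_n\{|(v_n,\psi)|>\alpha\}\to0\qquad\text{for all }\alpha>0 .
\end{equation}
This is trivial for $\psi\in\Obs_0$. Suppose that it holds for some $\psi$. We use \eqref{eq:scaled} with $h=\sqrt{\nu_n}$, so that $\nu_nh^{-3/2}\to0$. For all $\alpha,w>0$, we get
\[
 \limsup_n\mu_n\{q_\psi(v_n)\ge w\}\le CR\Lambda\,\alpha/w .
\]
Since $\alpha$ is arbitrary, the left-hand side is zero. As $(v_n,P(\sigma_k\cdot\nabla\psi))^2\le q_\psi(v_n)$, \eqref{eq:tozero} holds for $P(\sigma_k\cdot\nabla\psi)$, for each $k$. The claim follows by induction.

By (b) and the compactness of $\K_\Lambda$, there are $\psi_1,\dots,\psi_J\in\Obs$ and $\alpha>0$ such that $\max_j|(v,\psi_j)|>\alpha$ for all $v\in\K_\Lambda$. Hence $\mu_n\{v_n\in\K_\Lambda\}\to0$ by \eqref{eq:tozero}. This contradicts Lemma~\ref{lem:window}(i).\qed

\subsection{Proof of part (ii)}
Consider a slow window, and let $\rho=(\nu R^2)^{1/4}\le1$. We show that $\Gamma\ge c\rho^{-4\delta}$. Since $\Gamma\ge\lambda_1/4$, we may assume that $\rho\le h_0$.

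By Lemmas~\ref{lem:obs} and~\ref{lem:window}(i), there is $M\in\Mm$ such that
\[
 \mu\{q_M(v)\ge w\}\ge c,\qquad w=c\,\Gamma^{-(8r+1)}\le1 .
\]
We use \eqref{eq:scaled} with $\psi=Mx$, $\alpha=\rho/R$ and $h=\rho^3/R^2$. Then $h/\alpha^2=\alpha R=\rho$, $\alpha\nu h^{-3/2}=\sqrt\rho$ and $h\le\rho$. Therefore
\[
 c\le\frac Cw\bigl(\rho\Gamma+\sqrt{\rho\Gamma}\bigr).
\]
It follows that $\rho\Gamma\ge cw^2$, that is $\Gamma^{16r+3}\ge c/\rho$, which is the required bound. Finally, $\Lambda=c(\nu R^2)^{-\delta}$ satisfies $2\nu\Lambda\le1/8$ for $c$ small, because $R\ge1$ and $\nu\le1$.\qed

\subsection{Proof of part (iii)}
By Lemma~\ref{lem:obs}, there are $M$ and $k$ such that $\xi=P(M\sigma_k)$ satisfies $|(u_0,\xi)|=4b>0$. Choose $\phi\in\mathcal V$ with $|u_0|\,|\phi-\xi|\le b$. In \eqref{eq:weak}, we write
\[
 (\nabla u,\nabla\phi)=-(u,\Delta\phi),\qquad(B_ju,B_j\phi)=-(u,\sigma_j\cdot\nabla B_j\phi).
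\]
Since $|u(t)|\le|u_0|$, the drift and the derivative of the quadratic variation are bounded uniformly in $\nu$. Hence $\E|(u(t)-u_0,\phi)|\le C\sqrt t$ for $t\le1$. There is therefore $T\in(0,1]$, independent of $\nu$, such that $\Pp(q_M(u(t))\ge b^2)\ge1/2$ for $t\le T$.

Proposition~\ref{prop:wall} with $\psi=Mx$, $y=b^2$, $a=\nu^{1/4}$ and $h=\nu^{3/4}$ now gives
\[
 T/4\le C\bigl[\nu^{1/4}(1+G^2)+\nu^{1/8}G\bigr].
\]
For small $\nu$, this implies $\nu^{1/4}G^2\ge c$.\qed

\section{Stationary solutions and proof of Theorem~\ref{thm:stat}}\label{sec:stat}

We treat the noise $\kappa\sigma_k$ with $\kappa\ge1$, and we keep the notation $q$ for the function built with the $\sigma_k$. Parts (i) and (ii) correspond to $\kappa=1$. Let $v^\nu=\sqrt\nu\,u^\nu(0)$. By \eqref{eq:statbounds}, $\E\|v^\nu\|^2\le I$, $\E|v^\nu|^4\le C$ and $\mathsf k_\nu\le I$.

\emph{From $q$ to the energy.} For every $\theta>0$ there are $w,p>0$, independent of $\nu$ and $\kappa$, such that
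\begin{equation}\label{eq:qtoe}
 \Pp(q(v^\nu)\ge w)\le p\quad\Longrightarrow\quad\mathsf e_\nu\le\theta .
\end{equation}
Indeed, $\mathsf e_\nu\le\theta/2+C\,\Pp(|v^\nu|^2\ge\theta/2)^{1/2}$. By Lemma~\ref{lem:obs}, $q$ has a positive lower bound $w$ on the compact set $\{|v|^2\ge\theta/2,\ \|v\|\le K\}$. Hence
\[
 \Pp(|v^\nu|^2\ge\theta/2)\le IK^{-2}+\Pp(q(v^\nu)\ge w),
\]
and we take $K$ large and $p$ small.

\emph{The wall inequality in Kato's layer.} We apply Proposition~\ref{prop:wall} with $T=1$, $\psi=Mx$, $h=\nu\le h_0$ and $y=\kappa^2w/\nu$. Here $E=\mathsf e_\nu/\nu$, $G^2\le I/\nu$, $G_h^2=\mathsf k_\nu/\nu$ and $\mathsf s\le C\kappa^2$. By stationarity, summing over $M$,
\[
 \Pp(q(v^\nu)\ge w)\le C\Bigl[\frac{\mathsf k_\nu}{a^2}+\frac a{\kappa^2w}\bigl(\mathsf e_\nu+\kappa^2\sqrt{\nu I}+\mathsf k_\nu+\sqrt{\mathsf k_\nu}\bigr)+\frac{\nu\mathsf k_\nu}w\Bigr].
\]
Consequently, for all $a,w>0$, with $C$ independent of $\kappa$,
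\begin{equation}\label{eq:kato}
 \limsup_n\Pp(q(v^{\nu_n})\ge w)\le\frac C{a^2}\limsup_n\mathsf k_{\nu_n}+\frac{Ca}{\kappa^2w}.
\end{equation}

\emph{Proof of (i) and (iii).} If $\mathsf k_{\nu_n}\to0$, we let $a\to0$ in \eqref{eq:kato}, and \eqref{eq:qtoe} gives (i). For (iii), we take $a=\kappa$. The right-hand side of \eqref{eq:kato} is then smaller than $p$ for $\kappa$ large.

\emph{Proof of (ii).} By a diagonal argument, we may assume that $\nu_n\E\|\Pi_Nu^{\nu_n}\|^2$ has a limit $D(N)\le I$ for every $N$. The sequence $D(N)$ is non-decreasing, and the double limit in (ii) equals $I-D(\infty)\ge0$.

Suppose that $D(\infty)=I$. The $e_k$ are smooth and $S_\nu$ has measure at most $C\nu$, so that $\|\Pi_Nu\|_\nu^2\le C_N\nu|u|^2$. Therefore
\[
 \mathsf k_\nu\le2\nu\E\|u^\nu-\Pi_Nu^\nu\|^2+2C_N\nu\,\mathsf e_\nu\le2\bigl(I-\nu\E\|\Pi_Nu^\nu\|^2\bigr)+2C_N\nu\,\mathsf e_\nu .
\]
Letting $n\to\infty$ and then $N\to\infty$, we get $\mathsf k_{\nu_n}\to0$. By (i), $D(N)\le\lambda_N\lim_n\mathsf e_{\nu_n}=0$ for all $N$. This contradicts $I>0$.\qed

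\section{Finite correlation time and proof of Theorem~\ref{thm:OU}}\label{sec:OU}

The observables now have finite variation, so Proposition~\ref{prop:wall} is not available. We proceed in two steps. A logarithmic corrector shows that $(Mu,u+m)$ is small after averaging in time. We then compare the regularity of its two parts: the increments of $m$ over a time $\ell$ are of order $\ell^{1/2}$, whereas those of $u$ are of order $\ell^{2/3}$. In this section, constants may depend on $R$, on $\gamma$ and on the number $K$ below.

\subsection{A logarithmic corrector}
Let $L=\log(1/\nu)$ and $h=\nu^{1/4}$, with $\nu$ small. Write $Mx=\curl\Psi$, and set
\[
 \phi=\curl(\chi\Psi),\qquad\chi=\eta\Bigl(\frac{\log h}{\log\varrho}\Bigr)\ \text{on }S_h,\qquad\chi=1\ \text{elsewhere}.
\]
Then $\chi=0$ for $\varrho\le h^2$, so that $\phi\in V$. Moreover $|\nabla^j\chi|\le C/(L\varrho^j)$ for $j=1,2$. The field $\phi-Mx$ vanishes outside $S_h$, and pointwise
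\[
 |\phi-Mx|\le\frac C{L\varrho},\qquad|\nabla(\phi-Mx)|\le\frac C{L\varrho^2}.
\]
Also, $\|\phi\|\le Ch^{-3}$. Let $X=(u,\phi)=(u,\phi-Mx)$. By \eqref{eq:OU} and \ref{C1},
\[
 \dot X=((u+m)\cdot\nabla\phi,u)-\nu(\nabla u,\nabla\phi).
\]
We apply Hardy's inequality \ref{C2} to $u$ and to $m$, and we use $\nu h^{-3}\le C/L$. This gives
\begin{equation}\label{eq:log}
 |X|\le C\sqrt h\,\|u\|,\qquad\bigl|\dot X-(Mu,u+m)\bigr|\le\frac CL(1+\|u\|+\|m\|)\|u\| .
\end{equation}

\subsection{Lower bound for slow windows}

\begin{lemma}\label{lem:OU}
Let $K>0$. For $\nu$ small, every slow window of \eqref{eq:OU} on which $\|m(0)\|\le K$ satisfies
\[
 \min_{\K_\Gamma}q\le C\,\Gamma^2L^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $m^*=\sup_{[0,1]}\|m\|$. By Doob's inequality, $\E m^*\le C$. Set $\ell=L^{-3/2}\le1/8$, and for $t\in[1/4,3/4]$ let
\[
 \Delta_tF=\frac1\ell\int_0^\ell[F(t+\ell+s)-F(t+s)]\dd s .
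\]
This operator annihilates constants, and $\Delta_t\dot X=\ell^{-1}[X(t+2\ell)-2X(t+\ell)+X(t)]$.

\emph{Increments of $v$.} Let $\Pi$ be the spectral projection of $A$ on the eigenvalues at most $N^2$, where $N=\ell^{-2/3}$. For $\xi=\Pi\xi$, we have $|\xi|_{L^3}\le C|\xi|^{1/2}\|\xi\|^{1/2}\le CN^{1/2}|\xi|$. Hence $|\Pi B(w,v)|\le CN^{1/2}\|w\|\|v\|$. We use the equation for $\Pi v$, and the bound $|v-\Pi v|\le\|v\|/N$. For $t\le t'\le t+2\ell$, we obtain
\begin{equation}\label{eq:incr}
 |v(t')-v(t)|\le\frac{\|v(t)\|+\|v(t')\|}N+C\int_t^{t+2\ell}\bigl[N^{1/2}(1+m^*)(1+\|v\|)+\nu N\bigr]\|v\| .
\end{equation}

\emph{Upper bound.} Since $|v|\le1$ and $U\le R$,
\[
 \bigl|(Mv(t'),u(t')+m(t'))-(Mv(t),u(t)+m(t'))\bigr|\le C(1+m^*)|v(t')-v(t)| .
\]
We divide \eqref{eq:log} by $U$ and apply $\Delta_t$. This yields
\begin{multline*}
 |(Mv(t),\Delta_tm)|\le\frac{C\sqrt h}\ell\sum_{j=0}^2\|v(t+j\ell)\|\\
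 +\frac{C(1+m^*)}\ell\int_t^{t+2\ell}\Bigl[\frac{(1+\|v(t')\|)\|v(t')\|}L+|v(t')-v(t)|\Bigr]\dd t' .
\end{multline*}
By \eqref{eq:incr}, the right-hand side is at most $(1+m^*)^2J_t$, where $J_t\ge0$ is a sum of terms in $\|v\|$ and $\|v\|^2$ only. Since $\Gamma\ge\lambda_1/4$, Fubini's theorem gives
\[
 \int J\dd\mu\le C\Gamma\Bigl(\frac{\sqrt h}\ell+\frac1L+\ell^{2/3}+\nu\ell^{1/3}\Bigr)\le\frac{C\Gamma}L .
\]
By Markov's inequality for $m^*$ and $J$, outside a set of $\mu$-measure at most $1/32$,
\begin{equation}\label{eq:upper}
 |(Mv(t),\Delta_tm)|\le C\Gamma/L\qquad\text{for all }M\in\Mm .
\end{equation}

\emph{Lower bound.} Up to an $\F_t$-measurable term, $\Delta_tm$ is equal to $\sum_k\sigma_k\int_0^{2\ell}\mathsf K(s)\dd W^k_{t+s}$ for a deterministic kernel $\mathsf K$. For $s\in[\ell,3\ell/2]$,
\[
 \mathsf K(s)=\frac1\ell\int_{s-\ell}^\ell e^{-\gamma(\ell+s'-s)}\dd s'\ge\tfrac12e^{-\gamma}.
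\]
Thus, given $\F_t$, the variable $(Mv(t),\Delta_tm)$ is Gaussian with variance at least $c\,\ell\,q_M(v(t))$. Whatever its mean, a Gaussian variable with standard deviation $s>0$ lies in $[-bs,bs]$ with probability at most $b$. Hence, outside a set of $\mu$-measure at most $1/32$,
\begin{equation}\label{eq:lower}
 |(Mv(t),\Delta_tm)|\ge c\sqrt{\ell\,q_M(v(t))}\qquad\text{for all }M\in\Mm .
\end{equation}

Since $\mu(\G)\ge1/8$, both \eqref{eq:upper} and \eqref{eq:lower} hold at some point of $\G$. At this point, $v\in\K_\Gamma$ and $q(v)\le C\Gamma^2/(\ell L^2)=C\Gamma^2L^{-1/2}$.
\end{proof}

\subsection{Conclusion}
Let $Y_n=\|m(n)\|^2$. Then $\E[Y_{n+1}|\F_n]=\vartheta Y_n+b$, where $\vartheta=e^{-2\gamma}$ and $b>0$ is a constant. We fix $K$ by $(1-\vartheta)K^2=4b$.

Under (c), $q$ has a positive lower bound on each $\K_\Lambda$. By Lemma~\ref{lem:OU}, for $\nu$ small, every slow window with $\|m(0)\|\le K$ has $\Gamma\ge\Lambda$. Under (d), Lemmas~\ref{lem:obs} and~\ref{lem:OU} give $\Gamma^{8r+3}\ge cL^{1/2}$, so that we can take $\Lambda=cL^{1/(16r+6)}$. In both cases $\lambda=\nu\Lambda$ tends to zero with $\nu$, and Lemma~\ref{lem:window}(ii) yields
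\[
 \E[\En(n+1)|\F_n]\le(1-2\lambda\mathbf 1_{\{Y_n\le K^2\}})\En(n).
\]

It remains to deal with the times at which $m$ is large. Let $Z_n=\En(n)(1+\lambda Y_n/b)$. Since $\En(n+1)\le\En(n)$,
\[
 \E[Z_{n+1}|\F_n]\le\En(n)\Bigl[1+\lambda-2\lambda\mathbf 1_{\{Y_n\le K^2\}}+\frac{\lambda\vartheta Y_n}b\Bigr].
\]
If $Y_n>K^2$, then $2\lambda\le\lambda(1-\vartheta)Y_n/(2b)$. In all cases, the bracket is therefore at most $1-\lambda+\frac{1+\vartheta}2\lambda Y_n/b$. For $\lambda\le(1-\vartheta)/2$, this gives $\E[Z_{n+1}|\F_n]\le(1-\lambda)Z_n$. For $\lambda$ small, we also have $\E Z_0\le\frac32|u_0|^2$. Hence
\[
 \E|u(t)|^2\le\tfrac32(1-\lambda)^{\lfloor t\rfloor}|u_0|^2\le2e^{-\lambda t}|u_0|^2 .
\]
This proves Theorem~\ref{thm:OU}.\qed

\section{A single Brownian rotation}\label{sec:rotation}

We finally check the observability condition in Example~\ref{ex:rot}, where $\sigma=\kappa\,e\times x$. The covariance has rank one, and we use all the families $\Obs_n$. The idea is that an unobservable field would generate inertial waves in the whole space which never leave $S$.

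\emph{Reduction to the Coriolis operator.} Let
\[
 \mathcal C\psi=P(e\times\psi),\qquad\mathcal L\psi=(e\times x)\cdot\nabla\psi-e\times\psi .
\]
The operator $\mathcal C$ is bounded and skew-adjoint on $H$. The operator $\mathcal L$ generates the action of the rotations around $e$ on vector fields. Since $S$ is invariant, $\mathcal L$ commutes with $P$ and with $\mathcal C$ on smooth fields. Moreover $\mathcal L\nabla\mathsf h=\nabla((e\times x)\cdot\nabla\mathsf h)$, so $\mathcal L$ maps $\Obs_0$ into itself. For $\psi\in\Obs_0$ and $n\ge0$, we thus have
\[
 \kappa\,\mathcal C^{n+1}\psi=P(\sigma\cdot\nabla\mathcal C^n\psi)-\kappa P\mathcal C^n\mathcal L\psi .
\]
By induction, all the fields $\mathcal C^n\psi$, $\psi\in\Obs_0$, belong to the linear span of $\Obs$.

Let $u\in V$ be orthogonal to $\Obs$, and let $v(s)=e^{s\mathcal C}u$. We have $(\mathcal C^nu,e\times\psi)=(-1)^n(u,\mathcal C^{n+1}\psi)=0$ for all $n\ge0$. Hence
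\begin{equation}\label{eq:moments}
 (e\times v(s),\nabla\mathsf h)=0\qquad\text{for all $s\in\R$ and all harmonic polynomials }\mathsf h .
\end{equation}

\emph{Extension to the whole space.} We extend $v(s)$ by zero outside $S$. Let $\mathsf P$ be the Leray projector of $\R^3$, and write $\mathsf P(e\times v)=e\times v-\nabla p$. Then $p(x)$ is a constant multiple of
\[
 \int_S\nabla_y|x-y|^{-1}\cdot(e\times v)(y)\dd y .
\]
For $|x|$ large, $y\mapsto|x-y|^{-1}$ is a limit of harmonic polynomials in $C^1(\overline S)$. By \eqref{eq:moments}, $p(x)=0$ for $|x|$ large. Since $p$ is harmonic in the connected set $\R^3\setminus\overline S$, it vanishes there.

Thus $\mathsf P(e\times v)$ is divergence free in $\R^3$ and vanishes outside $S$. Its restriction to $S$ belongs to $H$, and differs from $e\times v$ by a gradient, so it equals $\mathcal Cv$. We have shown that
\[
 \partial_sv=\mathsf P(e\times v)\quad\text{in }L^2(\R^3),\qquad v(0)=u\in H^1(\R^3).
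\]

\emph{Dispersion.} In Fourier variables, with $\omega(\xi)=e\cdot\xi/|\xi|$, the solution is
\[
 \hat v(s,\xi)=\cos(s\omega(\xi))\,\hat u(\xi)+\sin(s\omega(\xi))\,\frac\xi{|\xi|}\times\hat u(\xi).
\]
The $L^2$ and $H^1$ norms of $v(s)$ are therefore constant. The image of the Lebesgue measure under $\omega$ is absolutely continuous, so $v(s)\to0$ weakly as $s\to\infty$ by the Riemann--Lebesgue lemma. Since $v(s)$ is supported in $\overline S$ and bounded in $H^1$, the convergence is strong in $L^2$. Hence $u=0$, and condition (b) holds.

By Theorem~\ref{thm:main}(i), one arbitrarily weak Brownian rotation therefore enhances the dissipation of all Leray solutions in a ball. By Example~\ref{ex:disk}, this is false in a disk, where there are no inertial waves.

\begin{thebibliography}{99}
\bibitem{Agresti1} A. Agresti, On anomalous dissipation induced by transport noise, arXiv:2405.03525.
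\bibitem{Agresti2} A. Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140.
\bibitem{BBPS} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes, \emph{Probab. Theory Related Fields} 179 (2021).
\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 367 (2019).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008).
\bibitem{CHV} M. Coti Zelati, M. Hairer, D. Villringer, A stochastic RAGE theorem and enhanced dissipation for transport noise, arXiv:2507.11422.
\bibitem{DHM} A. Debussche, B. Hug, \'E. M\'emin, From random advection to transport noise and the LU framework for the Navier--Stokes equations, arXiv:2611.05050.
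\bibitem{DS} S. Yu. Dobrokhotov, A. I. Shafarevich, Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space, \emph{Russian J. Math. Phys.} 2 (1994).
\bibitem{FG} F. Flandoli, D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995).
\bibitem{FL} F. Flandoli, D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations, \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{FM} H. Fujita, H. Morimoto, On fractional powers of the Stokes operator, \emph{Proc. Japan Acad.} 46 (1970).
\bibitem{GY} B. Gess, I. Yaroslavtsev, Stabilization by transport noise and enhanced dissipation in the Kraichnan model, arXiv:2104.03949.
\bibitem{GR} V. Girault, P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.
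\bibitem{HPZZ} M. Hofmanov\'a, U. Pappalettera, R. Zhu, X. Zhu, Anomalous and total dissipation due to advection by solutions of randomly forced Navier--Stokes equations, arXiv:2305.08090.
\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
\bibitem{KS} S. Kuksin, A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem{Luo} D. Luo, Enhanced dissipation for stochastic Navier--Stokes equations with transport noise, arXiv:2111.12931.
\bibitem{Memin} \'E. M\'emin, Fluid flow dynamics under location uncertainty, \emph{Geophys. Astrophys. Fluid Dyn.} 108 (2014).
\bibitem{NonEx} Non-existence of strong solutions to the 2D stochastic Navier--Stokes equations with no-slip boundary, preprint, arXiv:2612.31331.
\bibitem{Norris} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Springer, 1986.
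\bibitem{Papa} S. Papathanasiou, Sufficient conditions for local scaling laws for stationary martingale solutions to the 3D Navier--Stokes equations, \emph{Nonlinearity} 34 (2021).
\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\end{thebibliography}

\end{document}
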